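# Multidimensional contact sub-Laplacian. Quantum ergodicity and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum ergodicity theorem for sub-Laplacians on contact 3-manifolds does not extend to any dimension $2n+1\ge5$. For an open dense set of sub-Riemannian metrics $g$, and almost every metric conformal to $g$, no eigenbasis is quantum ergodic. This is so even when all the Reeb flows involved are Anosov. What survives is equidistribution on individual Landau levels, which gives quantum ergodicity if the ratios of the frequencies are constant and the Reeb flow is ergodic. In dimension five every conformal class either has constant ratio or is covered by the negative result.

## 0 Introduction

### 0.1 Preface

We study the eigenfunctions of the sub-Laplacian $\Delta$, the self-adjoint operator in $L^2(M,dm)$ with quadratic form
$$\int_M|d\varphi|_g^2\,dm. \tag{0.1}$$
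Here $M$ is a closed connected manifold of dimension $2n+1$ with a contact form $\theta$, $g$ is a metric on $H=\ker\theta$, the differential is restricted to $H$, and $dm$ is a positive density. All data are smooth.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues, $(\varphi_j)$ an orthonormal eigenbasis, and $\nu_j=|\varphi_j|^2dm$. The basis is *quantum ergodic* if $\nu_j$ converges weakly along a set of indices of density $1$.

Define $J$ on $H$ by $d\theta(v,v')=g(Jv,v')$. Its eigenvalues are $\pm if_k$, where $0<f_1\le\dots\le f_n$ are the *frequencies*. The *Landau levels* are the functions
$$E_\alpha=\sum_k(2\alpha_k+1)f_k,\qquad\alpha\in\mathbb Z_{\ge0}^n. \tag{0.2}$$
Put $dv=|\theta\wedge(d\theta)^n|$, and let $\mu_\alpha$ and $\mu$ be the probability measures proportional to
$$E_\alpha^{-n-1}dv\qquad\text{and}\qquad W\,dv,\quad W=\sum_\alpha E_\alpha^{-n-1}. \tag{0.3}$$
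Multiplying $\theta$ by a positive function multiplies every $f_k$ by that function. So the forms $\theta/E_\alpha$ and the measures (0.3) are unaffected.

For $n=1$, Colin de Verdière, Hillairet and Trélat [CHT] proved that every eigenbasis is quantum ergodic if the Reeb flow of $\theta/E_0$ is ergodic. For general metrics with $n\ge2$ the question has remained open. The answer is governed by the function
$$F=E_0^{n+1}W, \tag{0.4}$$
which depends only on the conformal class of $g$. Our main result is the following.

**(0.5)** *If $F$ is not constant, then for almost every metric conformal to $g$ no eigenbasis is quantum ergodic* (Corollary 5.2).

For $n\ge2$ the hypothesis holds on an open dense set of metrics. It is compatible with the Reeb flows of all the forms $\theta/E_\alpha$ being Anosov (Example 5.4). In the positive direction we prove two statements.

**(0.6)** *If the ratios $f_k/f_l$ are constant and the Reeb flow of $\theta/E_0$ is ergodic, then every eigenbasis is quantum ergodic* (Theorem 3.4).

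**(0.7)** *Under the non-resonance condition (0.9) below, if the Reeb flows of all $\theta/E_\alpha$ are ergodic, then along a set of density $1$ the measures $\nu_j$ approach the closed convex hull of the $\mu_\alpha$* (Theorem 3.5).

For $n=2$, the function $F$ is constant exactly when $f_2/f_1$ is.

To our knowledge, the case $f_1=\dots=f_n$ of (0.6) has been treated with Landau projectors by Benedetto [Be], and we claim no novelty for it. Quantum limits involving several flows appear in Letrouit's work on products of flat Heisenberg manifolds [Le].

### 0.2 Canonical form

At a large frequency $\tau$ transversal to $H$, the operator $\Delta$ resembles a Schrödinger operator with the strong full-rank magnetic field $\tau\,d\theta$. We follow Ivrii's approach to such operators [I]. He separates $n$ fast oscillators from the slow guiding centre, which leaves one effective Hamiltonian for each $\alpha$. In our case it is $|\tau|E_\alpha(x)$.

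For $n=1$ these Hamiltonians are proportional, and all levels produce the same measure. For $n\ge2$ they are not. The lowest level carries a positive fraction of the spectrum and decouples from the rest, and its measure is $\mu_0$ rather than $\mu$. This is the cause of (0.5).

We express the canonical form through almost invariant projectors. Their construction is the usual adiabatic one [NS]; Bolte and Glaser [BGl] used such projectors for quantum ergodicity of systems.

### 0.3 Resonances

As in [I], a *resonance of order $m$* is a relation $\gamma\cdot f=0$ with $\gamma\in\mathbb Z^n$ and $|\gamma|:=\sum|\gamma_k|=m$. Resonances make levels cross, and they obstruct a complete canonical form. We use two observations modelled on [I].

First, a level which meets no other level can be split off to all orders, whatever the resonances are.

**(0.8)** An *isolated level* is a continuous function $E$ such that the number $d_E$ of indices $\alpha$ with $E_\alpha(x)=E(x)$ is positive and independent of $x$.

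The function $E_0$ is always an isolated level, because $E_\alpha\ge E_0+2f_1$ for $\alpha\ne0$.

Second, only resonances of orders $2$ and $3$ prevent the oscillator actions from varying slowly. Accordingly, for (0.7) we assume:

**(0.9)** There are no resonances of order $2$ or $3$ at any point, and each set $\{\gamma\cdot f=0\}$, $\gamma\in\mathbb Z^n\setminus0$, has measure zero.

### 0.4 Dynamics

On a smooth level $E$, the guiding centre drifts along the Reeb field $R_E$ of $\theta/E$. This field preserves the probability measure $\mu_E$ proportional to $E^{-n-1}dv$, and ergodicity always refers to that measure. We use contact vector fields in place of the guiding centre coordinates of [I]. Their commutators with $\Delta$ are second-order horizontal operators.

### 0.5 Genericity

Decoupling produces quasimodes of infinite order. True eigenfunctions could still mix different levels if eigenvalues nearly coincide. To control this we vary the metric, an idea due to Hassell [Ha] and developed by Gomes [Go]. Our version rests on the semiconcavity of sums of eigenvalues.

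A Borel set in $C^\infty(M,\mathbb R)$ is *Haar null* if some Borel probability measure vanishes on all its translates. This holds if the set meets each line parallel to a fixed vector in a set of Lebesgue measure zero. Countable unions of Haar null sets are Haar null, and their complements are dense [Ch, HSY]. "Almost every metric conformal to $g$" means $e^{-w}g$ with $w$ outside a Haar null set.

### 0.6 Plan of the paper

Section 1 collects the facts we quote and derives a Weyl law. Section 2 constructs the projectors. Section 3 computes the drift and proves (0.6) and (0.7). Section 4 compares quasimodes with eigenfunctions. Section 5 proves (0.5) and gives examples.

## 1 Symbols and averages

### 1.1 Framework

We use the Heisenberg calculus. A *symbol of order $k$* is a smooth function $a(x,\eta,\tau)$ on $(H^*\oplus\mathbb R)\setminus0$ with $a(x,t\eta,t^2\tau)=t^ka(x,\eta,\tau)$ for $t>0$. Here $\mathbb R$ is identified with $(TM/H)^*$ through $\theta$.

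In a local symplectic frame of $H$, Weyl quantization of the restrictions to $\tau=\pm1$, with respect to $\pm d\theta$, gives two families of operators $a(x,\pm)$ on $L^2(\mathbb R^n)$. They determine $a$, and we identify $a$ with them.

A family is *regularizing* if its Weyl symbols are Schwartz functions depending smoothly on $x$. Such families form a two-sided ideal. Each of them is a symbol of any prescribed order, since its homogeneous extension is flat at $\tau=0$.

We quote the following facts; see [BG], [Ta], [P1] for (1.1) and (1.2), and [P1], [P2] for (1.3).

**(1.1)** There are classes of operators $\Psi^k$, closed under adjoints, with $\Psi^k\Psi^l\subset\Psi^{k+l}$. The principal symbol map $\sigma_k$ is onto, has kernel $\Psi^{k-1}$, and respects products and adjoints. Operators in $\Psi^0$ are bounded on $L^2$. Asymptotic sums exist, and $\Psi^{-\infty}=\bigcap\Psi^k$ consists of the smoothing operators.

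**(1.2)** Functions belong to $\Psi^0$ and are their own symbols. Vector fields tangent to $H$ belong to $\Psi^1$. Any vector field $X$ belongs to $\Psi^2$, with scalar symbol $\pm i\theta(X)$. Differential operators have polynomial symbols, and symbols are natural under contact diffeomorphisms. The symbol $L=\sigma_2(\Delta)$ is the harmonic oscillator quantizing $|\eta|_g^2$, with eigenvalues $E_\alpha(x)$.

**(1.3)** The powers $(1+\Delta)^s$ form a holomorphic family of Heisenberg operators of order $2s$, with symbol $L^s$ for integer $s$. For $A\in\Psi^0$, the function $\operatorname{Tr}A(1+\Delta)^{-s}$ continues meromorphically from $\operatorname{Re}s>n+1$. Its only possible pole on $\operatorname{Re}s=n+1$ is a simple one at $s=n+1$, with residue
$$c_n\sum_\pm\int_M\operatorname{tr}\bigl(\sigma_0(A)L^{-n-1}\bigr)\,dv,\qquad c_n>0.$$

In [P2] the residue density is the integral of the symbol of order $-2n-2$ over a sphere. By homogeneity the sphere can be replaced with the two planes $\tau=\pm1$. The integral of a Weyl symbol over such a plane is a multiple of the trace, which gives the formula above.

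It follows that
$$\|A\varphi_j\|\le C(1+\lambda_j)^{k/2}\qquad\text{for }A\in\Psi^k. \tag{1.4}$$

### 1.2 Averages

Write $\operatorname{Av}_N t_j=N^{-1}\sum_{j\le N}t_j$.

**Proposition 1.1.** *We have $\#\{j:\lambda_j\le\lambda\}\sim c\lambda^{n+1}$ with $c>0$. For $A\in\Psi^0$,*
$$\operatorname{Av}_N\langle A\varphi_j,\varphi_j\rangle\to\omega(A):=\frac{\sum_\pm\int\operatorname{tr}(\sigma_0(A)L^{-n-1})\,dv}{2\int W\,dv}. \tag{1.5}$$

*Proof.* We may assume that $A$ is self-adjoint. Apply the Wiener–Ikehara theorem and (1.3) to the non-negative operators $I$ and $A+\|A\|$. This gives the first claim, and (1.5) for sums over $\lambda_j\le\lambda$. The terms are bounded and the multiplicities are $o(\lambda^{n+1})$, so (1.5) holds along all $N$. ∎

In particular $\operatorname{Av}_N\nu_j\to\mu$. Hence $\mu$ is the only possible limit for a quantum ergodic basis.

By a *level* we now mean a pair $(E,\pi)$. Here $E$ is a smooth positive function and $\pi$ is a regularizing family of orthogonal projections of rank $d_E$, with $L\pi=E\pi$. Put
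$$\kappa_E=d_E\int E^{-n-1}dv\Big/\int W\,dv\in(0,1).$$
If $\Pi=\Pi^*\in\Psi^0$ has symbol $\pi$, then (1.5) gives
$$\operatorname{Av}_N\langle a\Pi\varphi_j,\Pi\varphi_j\rangle\to\kappa_E\,\mu_E(a). \tag{1.6}$$
This holds for smooth $a$, and by uniform approximation for continuous $a$.

Fix nonzero $u_k\in C^\infty(M,\mathbb R)$, $k\ge1$, dense in the unit ball of $C(M,\mathbb R)$. The distance $d(\nu,\nu')=\sum_k2^{-k}|\nu(u_k)-\nu'(u_k)|$ metrizes weak convergence of probability measures.

**Lemma 1.2.** *Let $a_j,d_j\ge0$ satisfy $\limsup a_j\le1$, $\operatorname{Av}_Na_j\to\kappa>0$ and $\operatorname{Av}_Na_jd_j\to0$. Then $d_j\to0$ along a set of lower density at least $\kappa$.*

*Proof.* Choose $\epsilon_N\downarrow0$ with $\epsilon_N^{-1}\operatorname{Av}_Na_jd_j\to0$, and put $S=\{j:d_j\le\epsilon_j\}$. The sum of $a_j$ over $j\le N$, $j\notin S$, is at most $\epsilon_N^{-1}\sum_{j\le N}a_jd_j=o(N)$. So the sum over $j\le N$, $j\in S$, is $(\kappa+o(1))N$. ∎

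## 2 Canonical form

### 2.1 One step of the reduction

Let $(E,\pi)$ be a level and $k\ge1$. We call $\Pi=\Pi^*\in\Psi^0$ a *projector of accuracy $k$* if
$$\sigma_0(\Pi)=\pi,\qquad\Pi^2-\Pi\in\Psi^{-k-1},\qquad[\Delta,\Pi]\in\Psi^{2-k}. \tag{2.1}$$
Put $c=\sigma_{2-k}([\Delta,\Pi])$. Since $[\Delta,\Pi^2-\Pi]\in\Psi^{1-k}$, we have
$$c=c\pi+\pi c,\qquad c^*=-c. \tag{2.2}$$
Thus $c$ is regularizing and off-diagonal with respect to $\pi$.

We shall improve idempotency with the identities
$$P'-P=(1-2P)e,\qquad P'^2-P'=e^2(4e-3), \tag{2.3}$$
where $e=P^2-P$ and $P'=3P^2-2P^3$. If $P$ is any self-adjoint operator with symbol $\pi$, then $P'$ has accuracy $1$.

**Lemma 2.1.** *Let $\Pi$ have accuracy $k$. Suppose that $G$ is a smooth self-adjoint family which preserves regularizing families and satisfies $G\pi=0$ and $(L-E)Gc\pi=c\pi$. Then there is a projector of accuracy $k+1$ in $\Pi+\Psi^{-k}$.*

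*Proof.* Put $r=\pi cG-Gc\pi$. It is regularizing and self-adjoint, and $r=r\pi+\pi r$. We have $[L,Gc\pi]=c\pi$, and taking adjoints gives $[L,\pi cG]=-\pi c$. Hence $[L,r]=-c$.

Choose a self-adjoint $B\in\Psi^{-k}$ with symbol $r$, and put $P=\Pi+B$. Then $\sigma_{2-k}([\Delta,P])=c+[L,r]=0$ and $\sigma_{-k}(P^2-P)=\pi r+r\pi-r=0$. By (2.3), $P'$ has accuracy $k+1$. ∎

### 2.2 Isolated levels

**Proposition 2.2.** *Let $E$ be an isolated level and $\pi$ the corresponding eigenprojection of $L$. Then $(E,\pi)$ is a level, and there is a self-adjoint $\Pi\in\Psi^0$ with symbol $\pi$ such that*
$$\Pi^2-\Pi\in\Psi^{-\infty},\qquad[\Delta,\Pi]\in\Psi^{-\infty}. \tag{2.4}$$

*Proof.* For $x$ near $x_0$, a small disc around $E(x_0)$ contains exactly $d_E$ eigenvalues of $L(x)$, counted with multiplicity. By (0.8) all of them equal $E(x)$. So $\pi$ is the Riesz integral of the resolvent over a fixed circle.

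The oscillators $L(x)$ are globally elliptic and smooth in $x$. Their resolvents are therefore smooth families which gain two orders in the Sobolev scale of the standard oscillator. Since $\pi=\pi^l$ for every $l$, the family $\pi$ is regularizing. Also $E=\operatorname{tr}(L\pi)/d_E$ is smooth.

The reduced resolvent $G=(L-E+\pi)^{-1}-\pi$ is smooth on each space of that scale, and $(L-E)G=1-\pi$. By (2.2), $\pi c\pi=0$, so Lemma 2.1 applies for every $k$. Take an asymptotic sum of the corrections and then its self-adjoint part. ∎

### 2.3 No resonances of orders two and three

Assume (0.9). The frequencies are distinct, so $H$ is the orthogonal sum of smooth $J$-invariant plane bundles $H_k$. Correspondingly $L=\sum f_kN_k$, where the $N_k$ are commuting oscillators with eigenvalues $2\alpha_k+1$. Let $\pi_\alpha$ be their joint eigenprojections, which have rank one.

**Proposition 2.3.** *Under (0.9), each $(E_\alpha,\pi_\alpha)$ is a level and has a projector of accuracy $2$.*

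*Proof.* Fix rationally independent positive constants $\tilde f_k$. Multiply $g$ on $H_k$ by $f_k/\tilde f_k$, and let $\tilde\Delta$ be the resulting sub-Laplacian. Its symbol $\tilde L=\sum\tilde f_kN_k$ has simple constant eigenvalues $\tilde E_\beta$, so all its levels are isolated. By Proposition 2.2, $\pi_\alpha$ is regularizing, and it is the symbol of an operator $\tilde\Pi$ satisfying (2.4) for $\tilde\Delta$. For $\Delta$, this operator has accuracy $1$. Put $c=\sigma_1([\Delta,\tilde\Pi])$.

Since $[\tilde L,L]=0$, the differential operator $[\tilde\Delta,\Delta]$ lies in $\Psi^3$. Its symbol $q$ is a polynomial of weighted degree $3$ in $(\eta,\tau)$. At $\tau=\pm1$ it is thus a combination of products of one or three creation and annihilation operators. Hence $\pi_\beta q\pi_\alpha=0$ unless $|\beta-\alpha|\in\{1,3\}$.

By the Jacobi identity, $[\tilde\Delta,[\Delta,\tilde\Pi]]=[[\tilde\Delta,\Delta],\tilde\Pi]$ modulo $\Psi^{-\infty}$. So $[\tilde L,c]=[q,\pi_\alpha]$, and
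$$(\tilde E_\beta-\tilde E_\alpha)\,\pi_\beta c\pi_\alpha=\pi_\beta q\pi_\alpha\qquad(\beta\ne\alpha).$$
Therefore $\pi_\beta c\pi_\alpha=0$ unless $|\beta-\alpha|\in\{1,3\}$. For those $\beta$, the difference $E_\beta-E_\alpha=2(\beta-\alpha)\cdot f$ vanishes nowhere, by (0.9). Apply Lemma 2.1 with
$$G=\sum_{|\beta-\alpha|\in\{1,3\}}(E_\beta-E_\alpha)^{-1}\pi_\beta.\qquad∎$$

## 3 Drift and equidistribution

### 3.1 Framework

In this section $(E,\pi)$ and $\Pi$ are given by Proposition 2.2 or by Proposition 2.3. In both cases $\Pi$ has accuracy $2$. We put $c_0=\sigma_0([\Delta,\Pi])$. It satisfies (2.2), and it vanishes in the first case.

In Subsections 3.1 and 3.2 we replace $\theta$ by $\theta/E$. Thus $E=1$, and the Reeb field is $R=R_E$.

For $b\in C^\infty(M,\mathbb R)$, define the contact vector field $X$ by
$$\theta(X)=b,\qquad\iota_Xd\theta=(Rb)\theta-db.$$
The Lie derivative of $\theta$ along $X$ is $(Rb)\theta$.

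**Lemma 3.1.** *We have $[X,\Delta]\in\Psi^2$ and $\pi\,\sigma_2([X,\Delta])\,\pi=-(Rb)\pi$.*

*Proof.* Let $\Phi_s$ be the flow of $X$. Then $\Phi_s^*\theta=h_s\theta$ with $h_0=1$ and $\dot h_0=Rb$. The operator $\Delta_s=\Phi_s^*\Delta\Phi_{-s}^*$ is the sub-Laplacian of $\Phi_s^*g$ and $\Phi_s^*dm$. In a fixed local frame of $H$, it is a combination of products of at most two horizontal fields, with coefficients smooth in $s$. Hence $[X,\Delta]=\dot\Delta_0\in\Psi^2$, with symbol $\dot L_0$, where $L_s=\sigma_2(\Delta_s)$.

Let $\pi_s$ be the pull-back of $\pi$ by $\Phi_s$; it is smooth in $s$. Relative to the form $\Phi_s^*\theta$, the pair $(L_s,\pi_s)$ at $x$ is unitarily equivalent to $(L,\pi)$ at $\Phi_s(x)$. Returning to $\theta$ divides the frequencies by $h_s$. So $(L_s-h_s^{-1})\pi_s=0$. Differentiate at $s=0$ and multiply by $\pi$ on the left, using $\pi(L-1)=0$. ∎

### 3.2 Equidistribution on one level

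**Lemma 3.2.** *Assume (0.9) and let $\pi=\pi_\alpha$. If the symbol $a$ of $A\in\Psi^0$ satisfies $a=a\pi+\pi a$, then $\operatorname{Av}_N|\langle A\varphi_j,\varphi_j\rangle|^2\to0$.*

*Proof.* We have $a=\sum_{\beta\ne\alpha}(\pi_\beta a\pi+\pi a\pi_\beta)$. Choose a smooth $\chi:\mathbb R\to[0,1]$ which vanishes near $0$ and equals $1$ outside $[-1,1]$. Put $\chi_\beta=\chi((E_\beta-E_\alpha)/\epsilon)$ for $|\beta|\le1/\epsilon$, and $\chi_\beta=0$ otherwise. Let $B\in\Psi^{-2}$ have the symbol
$$\sum_{\beta\ne\alpha}\frac{\chi_\beta}{E_\beta-E_\alpha}\,(\pi_\beta a\pi-\pi a\pi_\beta).$$

The operator $A'=A-[\Delta,B]$ has the same diagonal matrix elements as $A$. Its symbol is $\sum_{\beta\ne\alpha}(1-\chi_\beta)(\pi_\beta a\pi+\pi a\pi_\beta)$. Since $|\langle A'\varphi_j,\varphi_j\rangle|\le\|A'\varphi_j\|$, the upper limit in question is at most
$$\omega(A'^*A')\le C\sum_\pm\int\sum_{\beta\ne\alpha}(1-\chi_\beta)^2\bigl(\|\pi_\beta a\pi\|^2+\|\pi a\pi_\beta\|^2\bigr)\,dv.$$
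By (0.9), $\chi_\beta\to1$ almost everywhere as $\epsilon\to0$. The integrand is dominated by the squared Hilbert–Schmidt norm of $a$, so the integral tends to $0$. ∎

**Proposition 3.3.** *If the flow of $R_E$ is ergodic, then for every $a\in C^\infty(M,\mathbb R)$*
$$\operatorname{Av}_N\bigl|\langle a\Pi\varphi_j,\Pi\varphi_j\rangle-\mu_E(a)\|\Pi\varphi_j\|^2\bigr|\to0. \tag{3.1}$$

*Proof.* For $b$ and $X$ as above, put
$$Y=\Pi(Rb)\Pi(1+\Delta)+[\Pi X\Pi,\Delta].$$
A commutator with $\Delta$ has zero diagonal matrix elements. Hence
$$\langle Y(1+\Delta)^{-1}\varphi_j,\varphi_j\rangle=\langle(Rb)\Pi\varphi_j,\Pi\varphi_j\rangle.$$

Each term of
$$[\Pi X\Pi,\Delta]=\Pi[X,\Delta]\Pi+[\Pi,\Delta]X\Pi+\Pi X[\Pi,\Delta]$$
lies in $\Psi^2$. By Lemma 3.1 and (2.2), $\sigma_2(Y)=-\sigma_2(X)c_0$, where $\sigma_2(X)$ is scalar. So $Y(1+\Delta)^{-1}\in\Psi^0$ has the symbol $-\sigma_2(X)c_0L^{-1}$. For an isolated level this symbol vanishes, and we use (1.4). Otherwise it is off-diagonal, and we use Lemma 3.2. In both cases
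$$\operatorname{Av}_N|\langle(Rb)\Pi\varphi_j,\Pi\varphi_j\rangle|\to0. \tag{3.2}$$

Now let $a_T=T^{-1}\int_0^Ta\circ e^{tR}dt$. Then $a-a_T=Rb$ for $b=-T^{-1}\int_0^T(T-t)\,a\circ e^{tR}dt$. By (3.2) and (1.6), the upper limit of the left side of (3.1) is at most $\kappa_E\|a_T-\mu_E(a)\|_{L^1(\mu_E)}$. This tends to $0$ as $T\to\infty$, by the mean ergodic theorem. ∎

### 3.3 Main theorems

We now sum over the levels, in two situations.

- If the ratios of the frequencies are constant, the distinct functions among the $E_\alpha$ are constant multiples of $E_0$. Each is an isolated level. They all have the same measure $\mu$ and, up to a constant change of speed, the same flow.
- If (0.9) holds, we take the levels $(E_\alpha,\pi_\alpha)$.

In either case, enumerate these levels by $i=1,2,\dots$ and write $\pi_{(i)},\Pi_{(i)},\mu_{(i)},\kappa_{(i)}$. The $\pi_{(i)}$ are mutually orthogonal, and $\sum\kappa_{(i)}=1$. Assume that all the flows are ergodic.

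Fix $K$ and put $P=\sum_{i\le K}\Pi_{(i)}$ and $\epsilon_K=1-\sum_{i\le K}\kappa_{(i)}$. For smooth real $a$, comparison of symbols gives
$$a=\sum_{i\le K}\Pi_{(i)}a\Pi_{(i)}+(1-P)a(1-P)\quad\bmod\Psi^{-1}.$$
Also $\omega((1-P)^2)=\epsilon_K$. Let $\rho_j=\sum_{i\le K}\|\Pi_{(i)}\varphi_j\|^2\mu_{(i)}$. By (1.4), (1.5) and (3.1),
$$\limsup_N\operatorname{Av}_N|\nu_j(a)-\rho_j(a)|\le\epsilon_K\|a\|_\infty. \tag{3.3}$$

Let $\mathcal K$ be the weakly closed convex hull of the $\mu_{(i)}$. We have $d(\rho_j,\mathcal K)\le|1-\rho_j(1)|$. Applying (3.3) to $a=1$ and to each $u_k$ gives $\limsup_N\operatorname{Av}_Nd(\nu_j,\mathcal K)\le2\epsilon_K$. Let $K\to\infty$ and use Lemma 1.2 with $a_j=1$. This proves the following two theorems.

**Theorem 3.4.** *Suppose that all ratios $f_k/f_l$ are constant and that the Reeb flow of $\theta/E_0$ is ergodic. Then every orthonormal eigenbasis is quantum ergodic. No restriction on resonances is needed.*

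**Theorem 3.5.** *Suppose that (0.9) holds and that the Reeb flows of all $\theta/E_\alpha$ are ergodic. Then for every orthonormal eigenbasis there is a set of indices of density $1$ along which all weak limit points of $\nu_j$ lie in the closed convex hull of the $\mu_\alpha$.*

## 4 Modes and quasimodes

### 4.1 Framework

For $w\in C^\infty(M,\mathbb R)$, let $\Delta_w$ be the sub-Laplacian of $e^{-w}g$, with the same density $dm$. Its frequencies are $e^wf_k$, and its form is
$$q_w(\psi)=\int e^w|d\psi|_g^2\,dm.$$
By the min-max principle,
$$\lambda_j(w')\le e^{\|w-w'\|_\infty}\lambda_j(w). \tag{4.1}$$
By Ky Fan's principle,
$$S_j(w):=\lambda_1(w)+\dots+\lambda_j(w)=\min\sum_{i\le j}q_w(\psi_i), \tag{4.2}$$
where the minimum is over orthonormal $j$-tuples.

Fix a nonzero $u\in C^\infty(M,\mathbb R)$. For $0<\delta\le1$,
$$q_{w\pm\delta u}(\psi)\le q_w(\psi)\pm\delta\,\dot q(\psi)+C\delta^2q_w(\psi),\qquad\dot q(\psi)=\int ue^w|d\psi|_g^2\,dm. \tag{4.3}$$
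Integration by parts gives
$$\dot q(\psi)=\operatorname{Re}\langle\Delta_w\psi,u\psi\rangle-\tfrac12\langle(\Delta_wu)\psi,\psi\rangle. \tag{4.4}$$

In the rest of this section $\Lambda$ runs through the powers of $2$, and
$$\delta=\Lambda^{-2n-3},\qquad D_j(w)=S_j(w+\delta u)+S_j(w-\delta u)-2S_j(w).$$

### 4.2 Narrow spectral windows

**Proposition 4.1.** *There is a Borel set $\mathcal N_u\subset C^\infty(M,\mathbb R)$ which meets every line parallel to $u$ in a null set and has the following property. If $w\notin\mathcal N_u$, then for all large $\Lambda$, all closed intervals $I\subset[\Lambda,8\Lambda]$ of length $2\delta$, and all unit vectors $\psi,\psi'\in\operatorname{Ran}1_I(\Delta_w)$,*
$$|\langle u\psi,\psi\rangle-\langle u\psi',\psi'\rangle|\le\Lambda^{-1/2}. \tag{4.5}$$

*Proof.* Let $\mathcal N_u$ be the set of $w$ for which, for infinitely many $\Lambda$, there exists $j$ with
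$$\lambda_j(w)\le8\Lambda,\qquad D_j(w)\le-\tfrac12\delta\Lambda^{1/2}. \tag{4.6}$$
By (4.1) the eigenvalues are continuous in $w$, so this set is Borel.

(a) *Failure of (4.5) implies (4.6).* Suppose that $\langle u\psi',\psi'\rangle-\langle u\psi,\psi\rangle>\Lambda^{-1/2}$. Let $j-1$ be the number of eigenvalues below $I$. Then $\lambda_j\in I$, and $j\le C\Lambda^{n+1}$ by Proposition 1.1. Both $q_w(\psi)$ and $q_w(\psi')$ are at most $\lambda_j+2\delta$.

By (4.4), $\dot q(\psi)=\lambda_j\langle u\psi,\psi\rangle+O(1)$, and the same holds for $\psi'$. Hence
$$\dot q(\psi)-\dot q(\psi')\le-\Lambda^{1/2}+C.$$

In (4.2), use the tuple $(\varphi_1,\dots,\varphi_{j-1},\psi)$ for $w+\delta u$, and $(\varphi_1,\dots,\varphi_{j-1},\psi')$ for $w-\delta u$. Apply (4.3). The first-order terms of $\varphi_1,\dots,\varphi_{j-1}$ cancel, and we get
$$D_j(w)\le4\delta+\delta\bigl(\dot q(\psi)-\dot q(\psi')\bigr)+C\delta^2j\Lambda\le-\delta(\Lambda^{1/2}-C').$$
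For large $\Lambda$ this gives (4.6).

(b) *The event (4.6) is rare on a line.* Consider $w+tu$ with $|t|\le T$; the constants may depend on $w,u,T$. Only those $j$ matter for which $\lambda_j(w+tu)\le8\Lambda$ for some such $t$. By (4.1) and Proposition 1.1, they satisfy $j\le C\Lambda^{n+1}$, and $\lambda_j(w+tu)\le C\Lambda$ for all $|t|\le T+1$.

For such $j$, the function $s(t)=S_j(w+tu)$ has Lipschitz constant at most $C\Lambda^{n+2}$ on $|t|\le T+1$. Put $D(t)=D_j(w+tu)$. Using a minimizing tuple for $w+tu$ in (4.2) and (4.3) gives
$$D(t)\le C\delta^2\Lambda^{n+2}.$$
The integral of a second difference telescopes:
$$\int_{-T}^TD\,dt=\Bigl(\int_T^{T+\delta}-\int_{-T}^{-T+\delta}\Bigr)\bigl(s(t)-s(t-\delta)\bigr)dt=O(\delta^2\Lambda^{n+2}).$$
So the negative part of $D$ has integral $O(\delta^2\Lambda^{n+2})$.

By Chebyshev's inequality, $D(t)\le-\frac12\delta\Lambda^{1/2}$ on a set of measure $O(\delta\Lambda^{n+3/2})$. Summing over $j$, we see that (4.6) occurs on a set of $t$ of measure
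$$O(\delta\Lambda^{2n+5/2})=O(\Lambda^{-1/2}).$$
This is summable over $\Lambda$, and the Borel–Cantelli lemma completes the proof. ∎

Put $\mathcal N=\bigcup_k\mathcal N_{u_k}$. This set is Haar null.

**Corollary 4.2.** *Let $w\notin\mathcal N$, let $(\varphi_j)$ be any orthonormal eigenbasis of $\Delta_w$, and let $\Pi\in\Psi^0$ satisfy $[\Delta_w,\Pi]\in\Psi^{-\infty}$. Then for every $u\in C(M,\mathbb R)$*
$$\langle u\Pi\varphi_j,\Pi\varphi_j\rangle-\|\Pi\varphi_j\|^2\,\nu_j(u)\to0\qquad(j\to\infty). \tag{4.7}$$

*Proof.* By density it suffices to take $u=u_k$. Choose $\Lambda$ with $2\Lambda\le\lambda_j<4\Lambda$. Put $I=[\lambda_j-\delta,\lambda_j+\delta]$ and $\psi=1_I(\Delta_w)\Pi\varphi_j$. By (1.4),
$$\|\Pi\varphi_j-\psi\|\le\delta^{-1}\|(\Delta_w-\lambda_j)\Pi\varphi_j\|=\delta^{-1}\|[\Delta_w,\Pi]\varphi_j\|\to0.$$
Both $\psi$ and $\varphi_j$ lie in $\operatorname{Ran}1_I(\Delta_w)$. So (4.5) gives
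$$\bigl|\langle u\psi,\psi\rangle-\|\psi\|^2\nu_j(u)\bigr|\le\Lambda^{-1/2}\|\psi\|^2.\qquad∎$$

## 5 Failure of quantum ergodicity

### 5.1 Main theorem

Let $w\notin\mathcal N$. In this subsection all objects refer to the metric $e^{-w}g$. Let $E$ be an isolated level and $\Pi$ its projector from Proposition 2.2. Put $\kappa=\kappa_E$ and $a_j=\|\Pi\varphi_j\|^2$.

Since $\Pi^2-\Pi$ is smoothing, $a_j\le a_j^{1/2}+o(1)$, so $\limsup a_j\le1$. By (1.6), $\operatorname{Av}_Na_j\to\kappa$. Consequently
$$\limsup_N\operatorname{Av}_N(a_j-\kappa)^2\le\kappa(1-\kappa). \tag{5.1}$$

For $u\in C(M,\mathbb R)$, put $v_j=\nu_j(u)-\mu(u)$. Then $\operatorname{Av}_Nv_j\to0$. By (4.7) and (1.6), $\operatorname{Av}_Na_j\nu_j(u)\to\kappa\mu_E(u)$. Hence
$$\operatorname{Av}_N(a_j-\kappa)v_j\to\kappa\bigl(\mu_E(u)-\mu(u)\bigr). \tag{5.2}$$
The Cauchy–Schwarz inequality, with (5.1) and (5.2), bounds $\operatorname{Av}_Nv_j^2$ from below. This is an inequality of Mazur's type [Ma].

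If the flow of $R_E$ is ergodic, then (3.1) and (4.7) give $\operatorname{Av}_Na_j|\nu_j(u_k)-\mu_E(u_k)|\to0$ for every $k$. So $\operatorname{Av}_Na_j\,d(\nu_j,\mu_E)\to0$, and Lemma 1.2 applies. We have proved the following.

**Theorem 5.1.** *Let $g$ be any metric on $H$. For almost every metric conformal to $g$, the following statements hold for every orthonormal eigenbasis and every isolated level $E$, in particular for $E=E_0$.*

*(i) For all $u\in C(M,\mathbb R)$,*
$$\liminf_{N\to\infty}\frac1N\sum_{j\le N}|\nu_j(u)-\mu(u)|^2\ \ge\ \frac{\kappa_E}{1-\kappa_E}\,|\mu_E(u)-\mu(u)|^2. \tag{5.3}$$

*(ii) If the Reeb flow of $\theta/E$ is ergodic, then $\nu_j\to\mu_E$ along a set of indices of lower density at least $\kappa_E>0$.*

For a quantum ergodic basis the left side of (5.3) vanishes for all $u$. On the other hand, $\mu_0=\mu$ exactly when the conformal invariant $F$ is constant.

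**Corollary 5.2.** *If $F$ is not constant, then for almost every metric conformal to $g$ the sub-Laplacian has no quantum ergodic eigenbasis.*

### 5.2 The function $F$

**Proposition 5.3.** *Let $n\ge2$.*

*(i) The metrics with non-constant $F$ form an open dense set in the $C^\infty$ topology.*

*(ii) If all frequencies coincide at some point of $M$ but not at every point, then $F$ is not constant.*

*(iii) For $n=2$, the function $F$ is constant if and only if $f_2/f_1$ is constant.*

*Proof.* Put $p_k=f_k/E_0$, so that $p$ lies in the open simplex. Then $F=\Phi(p)$, where
$$\Phi(p)=\sum_\alpha(1+2\alpha\cdot p)^{-n-1}.$$
The series converges locally uniformly. Each term is convex, and the terms with $|\alpha|=1$ have a strictly convex sum. So $\Phi$ is strictly convex and symmetric.

The barycentre is therefore its only minimum, which proves (ii). For $n=2$, $\Phi$ is strictly decreasing in $p_1\in(0,\frac12]$, which proves (iii).

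Openness in (i) follows from continuity of the frequencies. For density, suppose that $F$ is constant and fix $x_0$. Split $H_{x_0}$ into orthogonal $J$-invariant planes. Slightly rescaling $g_{x_0}$ on these planes changes the frequencies independently. Since $\Phi$ is not constant on any open set, an arbitrarily small rescaling changes $F(x_0)$. Extend it to a small perturbation supported near $x_0$. ∎

### 5.3 Examples

We use two standard facts [An]. The Anosov property is open in the $C^1$ topology, and smooth volume-preserving Anosov flows on a closed connected manifold are ergodic. Note also that $R_E$ is the contact vector field with $\theta(R_E)=E$. It depends linearly on $E$ and $dE$.

**Example 5.4.** Let $n\ge2$. Let $M$ be the unit cotangent bundle of a closed hyperbolic manifold of dimension $n+1$, with the Liouville form $\theta$. Its Reeb flow is the geodesic flow, which is Anosov. The Sasaki metric on $H$ has all frequencies equal to $1$.

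Over a small ball choose a $J$-invariant plane subbundle of $H$. Divide the metric on it by $1+\epsilon\chi$, where $\chi\ge0$ is a nonzero bump function supported in the ball. Call the result $g$. By Proposition 5.3(ii), $F$ is not constant.

The levels of $e^{-w}g$ are
$$E_\alpha=(2|\alpha|+n)\,e^w(1+\epsilon c_\alpha\chi),\qquad0<c_\alpha\le1.$$
If $\epsilon>0$ and $\|w\|_{C^2}$ are small, the Reeb flows of all the forms $\theta/E_\alpha$ are Anosov. Such $w$ can be chosen outside $\mathcal N$. Then no eigenbasis is quantum ergodic, and in every eigenbasis a positive proportion of the $\nu_j$ converge to $\mu_0\ne\mu$.

For $n=2$, the lower bound for this proportion tends to $\bigl(\sum_{m\ge1}m^{-2}\bigr)^{-1}=6/\pi^2$ as $\epsilon,w\to0$.

**Example 5.5.** Take $n=2$ and an oriented base in the previous construction, starting again from the Sasaki metric. Then $H=V\oplus V$ for an oriented plane bundle $V$. Let $\mathcal I$ be rotation by a right angle in both summands. It commutes with $J$, and the eigenbundles of $\mathcal IJ$ split $H$ into two orthogonal $J$-invariant planes.

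Divide the metric on one of them by $\sqrt2+\epsilon\chi$, where $\chi$ is a Morse function. The frequencies are now $1$ and $\sqrt2+\epsilon\chi$. For small $\epsilon>0$, condition (0.9) holds and all the flows are Anosov. This remains so after a small conformal change, so Theorem 3.5 applies.

Given $K$, the levels $E_{(0,k)}$ with $0\le k\le K$ are isolated for small $\epsilon$, because $\sqrt2$ is irrational. No two of them are proportional, so their measures are different. By Theorem 5.1(ii), for almost every small conformal factor, every eigenbasis contains $K+1$ subsequences of positive lower density with pairwise different limits.

## 6 Final remarks

**Remark 6.1.** We do not show that the exceptional conformal factors can be omitted in Corollary 5.2. Also, for $n\ge3$ the function $F$ can be constant while the ratios of the frequencies vary. In that case Theorem 5.1 excludes quantum ergodicity only if another isolated level has $\mu_E\ne\mu$.

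**Problem 6.2.** Decide whether the conclusion of Corollary 5.2 holds for every metric with non-constant $F$.

**Problem 6.3.** Extend Theorem 3.5 to metrics with resonances of orders $2$ and $3$. At a resonance of order $3$ the denominator in the proof of Proposition 2.3 vanishes, and transitions between levels are expected at leading order.
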